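\documentclass{article}
\usepackage{amssymb,amsmath,cite}
\def\e{\mathfrak{e}}
\def\g{\mathfrak{g}}
\def\id{\mathbf{1}}
\def\ir{\mathrm{i}}
\def\dd{\mathrm{d}}
\def\m{\mathrm{m}}
\def\Lo{\mathrm{L}}
\def\Po{\mathrm{P}}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\E{\mathbb{E}}
\def\ri{\mathrm{I}}
\def\rii{\mathrm{II}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\noindent{\large\textbf{Gauge theory without extra components on spaces with linear Lie type fuzziness}}

\vspace{2\baselineskip}
\begin{abstract}
\noindent A U(1) gauge theory with exactly $d$ gauge field components is
constructed on the noncommutative space of any $d$ dimensional real Lie algebra.
The extra components of the group algebra approach are removed by a gauge
covariant constraint, and a density contained in the connection makes the action
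invariant even if the algebra is not unimodular. No expansion in the
noncommutativity parameter is made. The theory is a power series in the field
amplitude, with vertices which are smooth at all momenta, and the series converges
for small fields if the momentum group is compact. Its commutative limit is
Maxwell theory, and its gauge transformations reduce semiclassically to those of
Lie-Poisson electrodynamics. Two cases are also treated directly: SU(2), with
three components and exact rotational symmetry, and the $\kappa$-Minkowski space,
with an invariant action in closed form in every dimension.
\end{abstract}

PACS: 11.15.-q, 11.10.Nx, 02.40.Gh

Keywords: Gauge field theories, Noncommutative geometry
\end{titlepage}

\section{Introduction}
Field theories on noncommutative spaces arise as effective descriptions in string
theory \cite{sw} and in three dimensional quantum gravity \cite{fl}. When the
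commutators of the coordinates are constants, gauge theory is obtained from its
commutative counterpart by replacing products with star products. This works
because partial derivatives obey the Leibniz rule for the star product, and because
integration over space is a trace.

The next simplest spaces are those with
\begin{equation}\label{xx}
[\hat x^a,\hat x^b]=\ir\,\ell\,f^{a\,b}{}_c\,\hat x^c,\qquad a,b,c=1,\dots,d,
\end{equation}
where $\ell$ is a length and $f^{a\,b}{}_c$ are the structure constants of a Lie
algebra. The best known examples are the SU(2) space and the $\kappa$-Minkowski
space \cite{mr}. Here the momenta belong to a non-Abelian group $G$, and the
Leibniz rule fails. If $G$ is not unimodular, the integral is not a trace either.
Each of these failures has been an obstacle to gauge theory \cite{review}.

In \cite{kfs} Khorrami, Fatollahi and Shariati constructed a U(1) theory on
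(\ref{xx}), for unimodular $G$, from a parallel transport operator acting on the
group algebra. They found that the connection cannot be kept unimodular under gauge
transformations. For SU(2) their gauge field therefore has a fourth component $H$,
which survives in the commutative limit as a massless scalar coupled to matter. A
fourth direction also occurs in the differential calculus of \cite{bm}. There is a
general reason for this: a connected translation covariant calculus of dimension
$d$ exists only if the Lie algebra admits a pre-Lie structure, which excludes all
semisimple algebras \cite{mt} (see also \cite{beggs}). On the $\kappa$-Minkowski
space the obstacle is the trace. In \cite{mw1,mw2} an exactly invariant action
quadratic in a twisted curvature was obtained, but only for $d=5$.

Theories with the usual number of components are known in expansions, in
approximations and in special cases. The Seiberg-Witten map gives formal power
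series in $\ell$ \cite{jsw}, and in \cite{djm} it was used to obtain an action on
the $\kappa$-Minkowski space to first order. Exact theories exist for star products
which come from Drinfel'd twists built from symmetry generators and obeying a
unimodularity condition \cite{bome}. The approach which covers all Lie algebras,
and is closest to the present one, is Lie-Poisson electrodynamics
\cite{kv,kkv,kss}. There the gauge field has $d$ components and takes values in
$G$. In \cite{kur1} an invariant local action was given for every Lie algebra, and
in \cite{kur2} deformed Poincar\'e symmetries were found for the version of
\cite{kss}. That approach is semiclassical: the star commutator is replaced by the
Poisson bracket, and all higher derivative terms are dropped.

The aim here is to obtain the same generality with the full noncommutative
product. For every real Lie algebra of dimension $d$, a U(1) gauge theory is
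constructed with the following properties.
\begin{itemize}
\item The gauge field has $d$ real components. Its gauge transformations compose
exactly as the unitary elements of the noncommutative algebra do, and these act on
matter by left multiplication.
\item There is a real gauge invariant action, whether or not $G$ is unimodular. Its
commutative limit is scalar electrodynamics, with no additional field. The
semiclassical limit of the gauge transformations is that of Lie-Poisson
electrodynamics.
\item Nothing is expanded in $\ell$ or in derivatives. The transformation law and
the action are power series in the field amplitude, whose vertex functions are
smooth for all momenta in $G$. If $G$ is compact, the series converge for small
fields.
\end{itemize}
The transformation law is nonlinear in the gauge field, so there is no conflict
with \cite{mt}. For SU(2) a rotation invariant three component theory is also
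given, and for the $\kappa$-Minkowski space an action in closed form, for every $d$.

Several ideas are borrowed. The parallel transport operator and its curvature are
those of \cite{kfs}. A covariant constraint was used in \cite{knp} to remove the
radial component of the gauge field on the fuzzy sphere; here the constraint is
imposed in momentum space. Field dependent volume factors were used, within their
respective approximations, in \cite{djm,kur1}. Functions of noncommuting operators
are defined by Weyl ordering \cite{and}, and unwanted zeros in momentum space are
lifted by terms modeled on Wilson's lattice term \cite{wil}.

The paper is arranged as follows. Section 2 fixes the notation for the group
algebra. In section 3 the gauge transformation is introduced, with a way of making
any smooth function of momentum covariant. Section 4 describes the constraint in
the commutative space, and in section 5 it is extended to the noncommutative space
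and solved. Section 6 contains the action and its limits. Sections 7 and 8 treat
SU(2) and the $\kappa$-Minkowski space, and section 9 lists what remains open.

\section{The group algebra}
Let $\g$ be a real Lie algebra with $[T^a,T^b]=-f^{a\,b}{}_c\,T^c$. By Ado's
theorem it is the Lie algebra of a connected matrix group. A connected Lie group
with a faithful finite dimensional representation has one whose image is closed
\cite{goto}. So $G$ can be taken to be a connected closed subgroup of
$\mathrm{GL}(n,\mathbb{R})$, and any such group with Lie algebra $\g$ will do. The
left Haar measure is $\dd k$, and the modular function $\Delta$ is defined by
\begin{equation}
\dd(k\,v)=\Delta(v)\,\dd k,\qquad \dd(k^{-1})=\Delta(k)^{-1}\,\dd k.
\end{equation}
By appending two $1\times1$ diagonal blocks to the matrices, it is arranged that
\begin{equation}\label{blocks}
\det k=1,\qquad k_{n\,n}=\Delta^{1/2}(k).
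\end{equation}
Then $G$ is closed in the space $\E$ of all real $n\times n$ matrices.

The group algebra $\G$ consists of the elements
\begin{equation}
X=c\,\e(\id)+\int\dd k\;X(k)\,\e(k),
\end{equation}
where $c$ is a complex number and $X(k)$ is smooth with compact support. The
product and the antilinear involution are defined by
$\e(k)\bullet\e(v)=\e(k\,v)$ and $\e(k)^\star=\e(k^{-1})$. The unit $\e(\id)$ is
written as 1. One sets $\re X:=(X+X^\star)/2$ and $\im X:=(X-X^\star)/(2\ir)$, and
calls $X$ real if $X^\star=X$. On matrices with entries in $\G$, these operations
act entry by entry, \emph{without} transposition.

A smooth function $b$ on $G$ acts as a multiplier, $\e(k)\mapsto b(k)\,\e(k)$. In
particular $k\,X$ denotes $X$ multiplied by the matrix $k$. A multiplier preserves
reality if $b(k^{-1})=b^*(k)$. Left multiplication by $X$ is denoted by $\m(X)$. An
operator which commutes with all right translations is of this form.

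For elements with $c=0$ one has
\begin{align}\label{twist}
(X\bullet Y)(\id)&=\int\dd k\;X(k)\,Y(k^{-1})=[Y\bullet(\Delta\,X)](\id),\\
\langle X,Y\rangle&:=(X^\star\bullet Y)(\id)=\int\dd k\;X^*(k)\,Y(k).
\end{align}
Left multiplication by $\e(v)$, and right multiplication by
$\Delta^{1/2}(v)\,\e(v)$, are unitary for this inner product. So the adjoint of
$\m(f)$ is $\m(f^\star)$, and the adjoint of right multiplication by
$\Delta^{1/2}f$ is right multiplication by $\Delta^{1/2}f^\star$. It follows that
if $f^\star=f^{-1}$, the map
\begin{equation}\label{unit}
X\mapsto f\bullet X\bullet(\Delta^{1/2}f^{-1})
\end{equation}
preserves the inner product.

A function $X(x)=\int\dd^dp\,\hat X(p)\exp(\ir\,p\cdot x)$, with $\hat X$ smooth
and of compact support, corresponds for small $\ell$ to
$\int\dd^dp\,\hat X(p)\,\e[\exp(\ell\,p_aT^a)]$. The Haar measure is normalized so
that $X(\id)=\int\dd^dx\,X(x)$. The Baker-Campbell-Hausdorff formula gives
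\begin{equation}\label{star}
X\bullet Y=X\,Y+\frac{\ir\,\ell}{2}\,\{X,Y\}+O(\ell^2),\qquad
k=\exp(-\ir\,\ell\,T^a\,\partial_a),
\end{equation}
where $\{x^a,x^b\}=f^{a\,b}{}_c\,x^c$.

A \emph{smooth series} in real fields $\psi_I$ is a formal sum of a constant and
terms
\begin{equation}\label{series}
\int\dd k_1\cdots\dd k_j\;K^{I_1\cdots I_j}(k_1,\dots,k_j)\,
\psi_{I_1}(k_1)\cdots\psi_{I_j}(k_j)\,\e(k_1\cdots k_j),
\end{equation}
with kernels $K$ which are smooth on all of $G^j$. Such series are closed under
products, the involution, multipliers and substitution. They can be inverted if the
constant term is invertible. A smooth series is called bounded if its kernels of
order $j$ are bounded by $c^j$ for some $c$. On a compact group, Young's inequality
shows that a bounded series converges in $L^1$ when the norms $\|\psi_I\|_1$ are
small. Its nonconstant part then converges in $L^2$ as well, if the fields are in
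$L^2$.

\section{The gauge transformation}
The matter field transforms as $\phi'=f\bullet\phi$, where
$f=\exp_\bullet(\ir\,\lambda)$ and $\lambda$ is real. An element $X$ is called
covariant if $X'=f\bullet X\bullet f^{-1}$. The real and imaginary parts of a
covariant element are covariant.

Let $\Lo$ be the matrix of multipliers $k$, so that $\Lo\,\m(X)=\m(k\,X)\,\Lo$ for
$X\in\G$. Following \cite{kfs}, the parallel transport operator is
\begin{equation}
\Po:=\m(\A)\,\Lo,\qquad \A=1+\alpha.
\end{equation}
In contrast to \cite{kfs}, no unitarity is imposed: $\alpha$ is for now an
arbitrary $n\times n$ matrix with entries in $\G$. The transformation
$\Po'=\m(f)\,\Po\,\m(f^{-1})$ amounts to
\begin{equation}\label{gt}
\A'=f\bullet\A\bullet(k\,f^{-1}),
\end{equation}
which at lowest order is $\delta\alpha=\ir\,(1-k)\,\lambda$.

Smooth functions of operators such as the entries of $\Po$ will be needed. Consider
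operators on $\G$ which are formal series in the fields. Each term is to map
$\e(v)$ to an integral like (\ref{series}), with a kernel depending smoothly on $v$
too, and with $v$ inserted at some place in the product $k_1\cdots k_j$. Let
$Y_\mu=y_\mu+W_\mu$ be finitely many such operators, where $y_\mu$ is a real
multiplier and $W_\mu$ vanishes when the fields vanish. For a smooth function $h$
define
\begin{equation}\label{dyson}
h(Y):=\sum_{j=0}^\infty\int_{\Sigma_j}\dd t\;
(\partial_{\mu_1}\cdots\partial_{\mu_j}h)\Big(\sum_{i=0}^jt_i\,y(v_i)\Big)\,
W_{\mu_1}\cdots W_{\mu_j}.
\end{equation}
Here $\Sigma_j$ is the simplex $t_i\geq0$, $\sum t_i=1$, with volume $1/j!$. The
coefficient is to be placed under the momentum integrals, $v_j$ being the incoming
momentum and $v_{i-1}$ the momentum which $W_{\mu_i}$ produces from $v_i$. The
result is an operator of the same kind, and its field independent part is $h(y)$.

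If $S$ is an operator of this kind with field independent part 1, then
\begin{equation}\label{sim}
h(S\,Y\,S^{-1})=S\,h(Y)\,S^{-1}.
\end{equation}
To prove this, note that for $h(y)=\exp(\xi\cdot y)$ the sum (\ref{dyson}) is the
Dyson series of $\exp(\xi\cdot Y)$. Differentiating at $\xi=0$ shows that for a
polynomial $h$ it is the fully symmetrized polynomial in the $Y_\mu$, for which
(\ref{sim}) is evident. At a fixed order in the fields, and for given compact
supports, both sides of (\ref{sim}) involve only finitely many derivatives of $h$
on a compact set. There $h$ and these derivatives can be uniformly approximated by
a polynomial and its derivatives. So (\ref{sim}) holds for all smooth $h$.

As a first application, define the matrix of operators $\K$ by
\begin{equation}
\K\,X:=\A\bullet(k\,X)\bullet\A^{-1},\qquad\mbox{that is,}\qquad
\m(\K\,X)=\Po\,\m(X)\,\Po^{-1}.
\end{equation}
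Its field independent part is $k$, and $\K'=S\,\K\,S^{-1}$ with
$S\,X=f\bullet X\bullet f^{-1}$. As $G$ is a closed submanifold of $\E$, any smooth
multiplier $b$ can be extended smoothly to $\E$. Once an extension is fixed,
(\ref{sim}) shows that $b(\K)$ maps covariant elements to covariant elements. At
zero field it is $b(k)$.

\section{The connection in the commutative space}
When the entries of $\A$ commute, $\A$ is a matrix valued function of $x$, and one
wants it to take values in $G$. In view of (\ref{gt}), this should be expressed by
equations which are invariant under multiplication from the right by elements of
$G$. There is a smooth map $\Psi:\E\to\mathbb{R}^{n^2-d}$ such that
\begin{equation}\label{psi}
\Psi(M\,v)=\Psi(M)\quad(v\in G),\qquad\Psi(1)=0,\qquad\ker\dd\Psi_1=\g.
\end{equation}
To construct it, take a smooth map with compact support on the manifold
$\mathrm{GL}(n,\mathbb{R})/G$ which, near the coset of 1, is a chart centered at
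that coset. Pull it back to $\mathrm{GL}(n,\mathbb{R})$. By (\ref{blocks}),
$|\det M|$ is bounded away from zero on the support of the pullback. So the
extension by zero to $\E$ is smooth.

If $G$ is compact, $\Psi$ can be chosen to be a polynomial. Approximate it,
together with its first derivatives, by a polynomial on a compact neighborhood of
$G$. Average this polynomial over right translations, and subtract its value at 1.
The result is invariant, so its differential at 1 vanishes on $\g$. That
differential is close to $\dd\Psi_1$, so it still has rank $n^2-d$.

Near the unit matrix, the conditions
\begin{equation}\label{comm}
\A^*=\A,\qquad\Psi(\A)=0
\end{equation}
say that $\A\in G$. Fix real linear functionals $\theta_a$ on $\E$ with
$\theta_a(T^b)=\delta_a^b$. The $d$ numbers $\theta_a(\A-1)$ are then coordinates
on the solutions of (\ref{comm}) near 1.

\section{The connection in the noncommutative space}
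Three covariant quantities are used. The first is the curvature of \cite{kfs}. With
the subscripts $\ri$ and $\rii$ denoting the two factors of a matrix tensor product,
\begin{align}\label{B}
\m(\B)&:=\Po_\ri\,\Po_\rii\,\Po_\ri^{-1}\,\Po_\rii^{-1},\nonumber\\
\B&=\A_\ri\bullet(k_\ri\,\A_\rii)\bullet(k_\rii\,\A_\ri^{-1})\bullet\A_\rii^{-1}.
\end{align}
The second corresponds to the first condition in (\ref{comm}). The matrix
$\bar\Po$ of the adjoints of the entries of $\Po$ is $\m(\A^\star\,k)\,\Lo$, so one
can define
\begin{equation}\label{J}
\m(J):=\bar\Po\,\Po^{-1}-1,\qquad J=(\A^\star\,k)\bullet\A^{-1}-1.
\end{equation}
The third is $\Psi(\Po)$. By (\ref{dyson}), its term of order $j$ maps $\e(v)$ to
the integral over $t$ and $k_1,\dots,k_j$ of
\begin{equation}
\Psi^{(j)}\Big(\sum_{i=0}^jt_i\,k_{i+1}\cdots k_j\,v\Big)
\big[\alpha(k_1)\,k_2\cdots k_j\,v,\dots,\alpha(k_j)\,v\big]\;\e(k_1\cdots k_j\,v),
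\end{equation}
where the derivative $\Psi^{(j)}$ is extended to a complex multilinear form. By
(\ref{psi}) the coefficient of $\e$ does not depend on $v$. Hence
$\Psi(\Po)=\m(\Phi)$ for a smooth series $\Phi$, which is covariant by (\ref{sim}).

Let $R_\mu$ be the list of the real and imaginary parts of all entries of $\B-1$,
$J$ and $\Phi$. These are real, covariant, and zero at $\alpha=0$. One cannot set
them all to zero, as that would make the connection flat. What is needed is exactly
as many combinations of them as there are unwanted components. To find these, note
that to first order in $\alpha$
\begin{align}\label{lin}
(\B-1)(k)&=(k-1)\otimes\alpha(k)-\alpha(k)\otimes(k-1),\nonumber\\
J(k)&=\alpha^\star(k)\,k-\alpha(k),\nonumber\\
\Phi(k)&=\int_0^1\dd t\;\dd\Psi_{1+t\,(k-1)}[\alpha(k)].
\end{align}
At a fixed $k$, the values of the $2n^2$ real fields in $\alpha$ are equivalent to
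the pair of independent complex matrices $(\alpha(k),\alpha^\star(k))$. The linear
part of $R$ is a complex linear map $r(k)$ on such pairs, and its kernel can be
read off from (\ref{lin}).

For $k\neq\id$, the first line forces $\alpha(k)$ to be a multiple of $k-1$, and
the second line then fixes $\alpha^\star(k)$. The kernel contains the gauge
direction, because $R$ is covariant and vanishes at $\alpha=0$. So \emph{for
$k\neq\id$ the kernel is exactly the gauge direction}. For $k=\id$, the first line
is empty, the second gives $\alpha^\star(\id)=\alpha(\id)$, and the third says that
this matrix lies in $\g\otimes\mathbb{C}$.

Next, the components are divided into those to be kept and those to be eliminated.
Put $z_a:=\theta_a(\re\alpha)$. Let $H_\sigma$ be the other $2n^2-d$ real fields,
namely the components of $\re\alpha-T^a\,z_a$ and of $\im\alpha$. At lowest order
\begin{equation}
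\delta(\re\alpha)=\frac{\ir}{2}\,(k^{-1}-k)\,\lambda,\qquad
\delta(\im\alpha)=\frac12\,(2-k-k^{-1})\,\lambda.
\end{equation}
Write these as $\delta z_a=u_a(k)\,\lambda$ and
$\delta H_\sigma=u_\sigma(k)\,\lambda$. All of the $u$'s vanish together only at
$k=\id$, and the $u_a$ are pure imaginary. The $u_a$ alone may have other common
zeros. For this reason the gauge field is defined to be
\begin{equation}\label{w}
w_a:=z_a+\delta_{a\,1}\sum_\sigma u_\sigma^*(k)\,H_\sigma.
\end{equation}
This is real, and $(w,H)$ is an invertible change of variables. One has
\begin{equation}\label{D}
\delta w_a=D_a(k)\,\lambda,\qquad D_a=u_a+\delta_{a\,1}\sum_\sigma|u_\sigma|^2.
\end{equation}
The first term of $D_a$ is imaginary and the second is real. So the vector $D(k)$
vanishes only at $k=\id$.

In the new variables write the linear part of $R$ as $r_0(k)\,w+r_1(k)\,H$. Then
\begin{equation}\label{inj}
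r_0(\id)=0,\qquad r_1(k)\mbox{ is injective for every }k\in G.
\end{equation}
Indeed, at $k=\id$ the kernel of $r$ found above is the subspace $H=0$. At
$k\neq\id$ it is spanned by a vector whose $w$ part is $D(k)\neq0$, so it contains
no nonzero vector with $w=0$.

The constraint is now defined by
\begin{equation}\label{C}
C_\sigma:=\re\sum_\mu(r_1^*)_{\mu\,\sigma}(\K)\,R_\mu=0.
\end{equation}
It is real and covariant, and it has one component for each $H_\sigma$. Since $R$,
$w$ and $H$ are real, $r_i(k^{-1})=r_i^*(k)$, so taking the real part does not
alter the linear term. Thus
\begin{equation}\label{Cexp}
C=r_1^\dagger\,r_1\,H+r_1^\dagger\,r_0\,w+C_{\geq2}[w,H],
\end{equation}
where $C_{\geq2}$ is a smooth series starting at second order. By (\ref{inj}) the
matrix $r_1^\dagger\,r_1$ is positive definite, with a smooth inverse, on the whole
of $G$. So (\ref{C}) is equivalent to
\begin{equation}\label{fix}
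H=-(r_1^\dagger\,r_1)^{-1}\big(r_1^\dagger\,r_0\,w+C_{\geq2}[w,H]\big).
\end{equation}
This determines each order of $H$ from the lower ones. Hence the constraint has a
unique solution $H[w]$ without a constant term, and it is a real smooth series.
Denote the corresponding connection by $\A[w]$.

Define $w^f$ to be the components (\ref{w}) of
$f\bullet\A[w]\bullet(k\,f^{-1})$. This connection satisfies the constraint,
because $C$ is covariant. By uniqueness it is $\A[w^f]$. Therefore
\begin{equation}\label{law}
\A[w^f]=f\bullet\A[w]\bullet(k\,f^{-1}),\qquad(w^f)^{g}=w^{g\bullet f}.
\end{equation}
This is the required exact action of the noncommutative gauge group on $d$ real
fields.

If $G$ is compact, choose a basis in which its elements are orthogonal matrices,
and take $\Psi$ to be a polynomial. Then $r_1$ is a polynomial in the entries of
$k$, and this polynomial can be used as its extension to $\E$. Now $C$ is a finite
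expression in $\A$, $\A^\star$, $\A^{-1}$ and bounded multipliers, so it is a
bounded series. The matrix $(r_1^\dagger\,r_1)^{-1}$ is bounded too. By induction
in (\ref{fix}), the kernels of $H[w]$ are bounded by the Taylor coefficients of the
solution $h(t)$, with $h(0)=0$, of
\begin{equation}
h=c_1\,t+c_1\sum_{j\geq2}c_2^{\,j}\,(t+h)^j,
\end{equation}
for suitable constants $c_1$ and $c_2$. This solution is analytic at $t=0$, by the
implicit function theorem. So $H[w]$ is a bounded series, and it converges when
$\|w\|_1$ is smaller than a number which does not depend on $\ell$. The same then
holds for $w^f$, for small $\|\lambda\|_1$, and for the fields which enter the
action below. For $w_a=\ell\,A_a(x)$ one has $\|w_a\|_1=\ell\,\|\hat A_a\|_1$, so
any fixed field is inside the domain of convergence of $H[w]$ when $\ell$ is small
enough.

\section{The action}
From now on $\A=\A[w]$. Define
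\begin{align}
F_{a\,b}&:=\ell^{-2}\,\re\Big[\frac{\ir}{2}\,
(\theta_a\otimes\theta_b-\theta_b\otimes\theta_a)(\B-1)\Big],\nonumber\\
\nabla_a\phi&:=\ir\,\ell^{-1}\,\theta_a(\Po-1)\,\phi,\qquad\rho:=\A_{n\,n}.
\end{align}
The field $F_{a\,b}$ is covariant, and $\nabla_a\phi$ transforms like $\phi$. By
(\ref{blocks}) and (\ref{gt}),
\begin{equation}
\rho'=f\bullet\rho\bullet(\Delta^{1/2}f^{-1}).
\end{equation}
So if $X$ is covariant, $X\bullet\rho$ transforms by (\ref{unit}), and inner
products of such elements are gauge invariant. For unimodular $G$ one may use
$\rho=1$ instead. With indices raised by a constant metric of any signature, the
action is
\begin{align}\label{S}
S=&-\frac14\,\langle F_{a\,b}\bullet\rho,F^{a\,b}\bullet\rho\rangle
-\frac{\xi}{\ell^4}\sum_{i,j,\mu}
\big\|[(\K_{i\,j}-\delta_{i\,j})\,R_\mu]\bullet\rho\big\|^2\nonumber\\
&-\langle\nabla_a\phi,\nabla^a\phi\rangle
-\sum_{j=1}^{j_0}g_j\,[(\phi^\star\bullet\phi)^j](\id),
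\end{align}
where $\xi\geq0$ and the $g_j$ are real constants. Each term is real and exactly
gauge invariant.

The second term removes spurious zero modes of the gauge field. Its quadratic part
is proportional to
\begin{equation}
\int\dd k\;|k-1|^2\,|r_0\,w+r_1\,H|^2.
\end{equation}
For $k\neq\id$ the integrand vanishes only in the gauge direction. So for a
Euclidean metric and $\xi>0$, the quadratic part of the gauge field action is
definite modulo gauge transformations at every momentum $k\neq\id$.

To take the commutative limit, put $w_a=\ell\,A_a(x)$ with $A_a$, $\lambda$ and
$\phi$ fixed. A term of order $j$ in $w$ is $O(\ell^j)$, and its kernel is smooth.
So by (\ref{star}), the coefficient of each power of $\ell$ is a differential
expression in the fields. From $r_0(\id)=0$ and (\ref{fix}) one finds
$H=O(\ell^2)$. Hence
\begin{equation}
\alpha=\ell\,T^a\,A_a+O(\ell^2),\qquad R=O(\ell^2),\qquad
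\K-1=O(\ell),\qquad\rho=1+O(\ell).
\end{equation}
The terms of (\ref{B}) which are quadratic in $\alpha$ equal
$\alpha_\ri\bullet\alpha_\rii-\alpha_\rii\bullet\alpha_\ri$ up to $O(\ell^3)$, and
this commutator is itself $O(\ell^3)$. The first line of (\ref{lin}) then gives
\begin{equation}
\B-1=-\ir\,\ell^2\,T^a\otimes T^b\,(\partial_aA_b-\partial_bA_a)+O(\ell^3).
\end{equation}
So as $\ell\to0$,
\begin{equation}
F_{a\,b}\to\partial_aA_b-\partial_bA_a,\qquad
\nabla_a\to\partial_a+\ir\,A_a,\qquad A_a^f\to A_a-\partial_a\lambda,
\end{equation}
while the second term of (\ref{S}) is $O(\ell^2)$. The limit of (\ref{S}) is the
action of scalar electrodynamics, and no other field remains.

In the semiclassical limit, $w_a(x)$ itself is kept fixed as $\ell\to0$, and the
gauge parameter is $\lambda/\ell$. At $\ell=0$ all products are pointwise, so that
$\B=1$, $J=\A^*\A^{-1}-1$ and $\Phi=\Psi(\A)$. The constraint is then solved by the
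point $\A(x)\in G$ with coordinates $\theta_a(\A-1)=w_a(x)$. This is the only
solution, as $r_1^\dagger(\id)\,r_1(\id)$ is invertible. From (\ref{gt}) and
(\ref{star}),
\begin{equation}
\delta\A=\frac{\ir}{\ell}\,[\lambda\bullet\A-\A\bullet(k\,\lambda)]
\;\to\;\{\A,\lambda\}-\A\,T^b\,\partial_b\lambda,
\end{equation}
so that
\begin{equation}
\delta w_a\to\{w_a,\lambda\}-\gamma_a^b(w)\,\partial_b\lambda,\qquad
\gamma_a^b:=\theta_a(\A\,T^b).
\end{equation}
The $\gamma^b_a$ are the components of the left invariant vector fields of $G$.
With $w\to-w$, this is the transformation law of Lie-Poisson electrodynamics
\cite{kkv,kss}. Also $|\rho|^2\to\Delta(\A(x))$, which is the integrating factor of
\cite{kur1}.

A commuting time can be added, as in \cite{kfs}. The fields then depend on $t$, and
(\ref{C}) is imposed at each $t$. With $\nabla_t:=\partial_t+\ir\,\m(A_t)$, where
$A_t$ is real, the equation
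$\m(\mathcal{E}):=\Po\,\nabla_t\,\Po^{-1}-\nabla_t$ defines a covariant matrix
$\mathcal{E}$. The field $F_{a\,t}:=\ell^{-1}\,\re\theta_a(\mathcal{E})$ tends to
$\partial_aA_t-\partial_tA_a$, and it enters (\ref{S}) like the other components.

\section{The group SU(2)}
The definition (\ref{w}) singles out a direction. For SU(2) this can be avoided,
and the constraint can be made quadratic. Identify SU(2) with the unit quaternions
and the $T^a$ with the imaginary units, and let time commute. Take $\A$ to be a
quaternion with coefficients in the group algebra. The operator
$\Po=\m(\A)\,\Lo$ has four components $\Po_\mu$, the real part being $\Po_4$. In
place of unitarity of $\A$, impose
\begin{equation}\label{sphere}
\Po_\mu^\dagger=\Po_\mu,\qquad\sum_{\mu=1}^4\Po_\mu\,\Po_\mu=1.
\end{equation}
These conditions are preserved by gauge transformations and by rotations. The
second is the analogue of unimodularity which was missing in \cite{kfs}.

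For $k\neq-1$ let $s:=(1+k)/|1+k|$, so that $s^2=k$ and $s(k^{-1})=s(k)^{-1}$. The
first condition in (\ref{sphere}) reads $\alpha^\star\,k=\alpha$, and its general
solution is
\begin{equation}
\alpha=(H+w_a\,T^a)\,s,
\end{equation}
with $H$ and $w_a$ real. Denote the bilinear Euclidean product of quaternions by a
dot. It is invariant under multiplication by unit quaternions. The second condition
in (\ref{sphere}) becomes $(1+k)\cdot\alpha+Q(\alpha,\alpha)=0$, that is,
\begin{equation}\label{Heq}
H=-\frac{Q(\alpha,\alpha)}{|1+k|},\qquad
Q(\alpha,\beta)(k):=\int\dd v\;[\alpha(k\,v^{-1})\,v]\cdot\beta(v).
\end{equation}
The right hand side is real, since $\m[Q(\alpha,\alpha)]$ is the sum of the squares
of the Hermitian operators $\Po_\mu-\Lo_\mu$.

This equation can be solved in spite of the singularity at $k=-1$. For the
estimates, normalize the volume of the group to one. The function $|Q|$ is bounded
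by the convolution of $|\alpha|$ and $|\beta|$, and $|1+k|^{-1}$ belongs to the
Lorentz space $L^{3,\infty}$. O'Neil's inequalities \cite{oneil} state, for $1<p<3$
and $1/q=1/p-1/3$, that convolution maps $L^{3/2}\times L^p$ boundedly into
$L^{q,p}$, and that the pointwise product maps $L^{3,\infty}\times L^{q,p}$
boundedly into $L^p$. So there is a number $c$ such that
\begin{equation}
\big\|Q(\alpha,\beta)/|1+k|\big\|_p\leq c\,\|\alpha\|_{3/2}\,\|\beta\|_p,
\qquad p=\tfrac32,\,2,
\end{equation}
and likewise with the roles of $\alpha$ and $\beta$ exchanged. Put
$\varepsilon:=1/(8\,c)$ and let $\|w\|_{3/2}\leq\varepsilon$. On the ball
$\|H\|_{3/2}\leq\varepsilon$ one has $\|\alpha\|_{3/2}\leq2\,\varepsilon$. So
(\ref{Heq}) maps this ball into itself with Lipschitz constant at most $1/2$, and
has a unique solution there. If $w\in L^2$, the iterates obey
$\|H_{j+1}\|_2\leq(\|H_j\|_2+\|w\|_2)/4$, so $H\in L^2$ too. For $w_a=\ell\,A_a(x)$,
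the norm $\|w\|_{3/2}$ tends to a constant multiple of $\|\hat A\|_{3/2}$ as
$\ell\to0$. The admissible set of fields $A_a$ therefore does not shrink in the
commutative limit.

Define the following elements, by letting operators act on the unit:
\begin{equation}
E_\mu:=\ell^{-1}\,[\nabla_t,\Po_\mu]\,\e(\id),\qquad
B_{\mu\,\nu}:=\ell^{-2}\,[\Po_\mu,\Po_\nu]\,\e(\id).
\end{equation}
They are in $L^2$ when $\alpha$, $\partial_t\alpha$ and $A_t$ are. The Lagrangian is
\begin{equation}\label{Lsu2}
L=\frac12\sum_\mu\|E_\mu\|^2-\frac14\sum_{\mu,\nu}\|B_{\mu\,\nu}\|^2.
\end{equation}
A right translation by $v$ rotates the index $\mu$ by an orthogonal matrix
$\Lambda(v)$. So a gauge transformation multiplies the array $E$ by $f$ from the
left, and by the unitary matrix $\Lambda\,f^{-1}$ from the right. The same holds
for $B$, with $\Lambda\otimes\Lambda$. As the group is unimodular, (\ref{Lsu2}) is
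gauge invariant. It is also rotation invariant. Order by order in the field one has
$\Po_4=1+O(\ell^2)$ and $\Po_a=-\ir\,\ell\,(\partial_a+\ir\,A_a)+O(\ell^2)$, so its
commutative limit is the Maxwell Lagrangian.

At linear order $H=0$, and
\begin{align}
E&=\ell^{-1}\,[\partial_t\alpha+\ir\,(1-k)\,A_t],\nonumber\\
B_{\mu\,\nu}&=\ell^{-2}\,[(k-1)_\mu\,\alpha_\nu-(k-1)_\nu\,\alpha_\mu].
\end{align}
Write $k=\exp(\ell\,p_aT^a)$ with $|p|<\pi/\ell$. Multiplication by $s^{-1}$ turns
$\alpha$ into $\ell\,A_aT^a$ and $k-1$ into $\ell\,\tilde p_aT^a$, where
\begin{equation}
\tilde p:=\frac{2}{\ell}\,\sin\Big(\frac{\ell\,|p|}{2}\Big)\,\frac{p}{|p|}.
\end{equation}
So the quadratic part of (\ref{Lsu2}) is
\begin{equation}
L_2=\frac12\int\dd k\;\big(|\partial_tA-\ir\,\tilde p\,A_t|^2-|\tilde p\times A|^2\big).
\end{equation}
There are exactly two propagating polarizations, with frequency $|\tilde p|$. The
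frequency vanishes only at $p=0$.

The kernel of $L_2$ is discontinuous at $k=-1$, and this cannot be avoided.
Consider any theory on SU(2) whose three spatial components form a vector, and
whose linearized gauge variation is nonzero on a dense set of momenta. Suppose that
its static quadratic energy has a continuous $3\times3$ kernel $K(k)$, covariant
under rotations. Gauge invariance gives $\det K=0$ on the dense set, hence
everywhere. The point $-1$ is fixed by all rotations, so $K(-1)$ is a multiple of
the unit matrix. It follows that $K(-1)=0$: the theory has a second zero of the
energy, in analogy with fermion doubling \cite{nn}. Thus three components, rotation
invariance, continuity, and the absence of such a zero cannot all hold. The first
is given up in \cite{kfs}, the second in section 5, and the third, at one point, in
this section.

\section{The $\kappa$-Minkowski space}
Here $G$ consists of the pairs $k=(k_0,k_j)$, with $k_0>0$ and $j=1,\dots,d-1$, and
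\begin{equation}
k\,v=(k_0\,v_0,\;k_0\,v_j+k_j),\qquad\Delta(k)=k_0^{1-d}.
\end{equation}
The coordinates obey $[\hat x^0,\hat x^j]=-\ir\,\ell\,\hat x^j$, so
$|\kappa|=1/\ell$. Since $G$ is open in an affine space, no condition like $\Psi=0$
is needed. This corresponds to the existence of a $d$ dimensional calculus
\cite{mt}. Put
\begin{equation}
\Po_0:=\m(\A_0)\,k_0,\qquad\Po_j:=\m(\A_0)\,k_j+\m(\A_j).
\end{equation}
This form is preserved by gauge transformations, because
$k_0\,\m(X)=\m(k_0X)\,k_0$ and $k_j\,\m(X)=\m(k_0X)\,k_j+\m(k_jX)$. By the same
relations, the operators are Hermitian if and only if $\A_0=k_0\,\A_0^\star$ and
$\A_j=\A_j^\star+k_j\,\A_0^\star$. The general solution is
\begin{equation}
\A_0=1+\ell\,k_0^{1/2}A_0,\qquad
\A_j=\ell\,A_j+\frac{\ell}{2}\,k_j\,k_0^{-1/2}A_0,
\end{equation}
with $d$ real fields $A_0$ and $A_j$.

A right translation by $v$ maps $(\Po_0,\Po_j)$ to
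$(\Po_0\,v_0,\;\Po_0\,v_j+\Po_j)$. This leaves invariant the right hand sides of
\begin{align}
\m(Z_{0\,j})&:=\Po_0^{-1}\,[\Po_0,\Po_j],\nonumber\\
\m(Z_{j\,l})&:=[\Po_j,\Po_l]-\Po_j\,\m(Z_{0\,l})+\Po_l\,\m(Z_{0\,j}).
\end{align}
So these equations define covariant elements. Set $Z_{j\,0}:=-Z_{0\,j}$ and
$F_{a\,b}:=\ell^{-2}\,\re(\ir\,Z_{a\,b})$. The density $\nu$ is defined by
$\Po_0^{1-d}=\m(\nu)\,\Delta$, or explicitly
\begin{equation}
\nu=(k_0^{-1}\A_0^{-1})\bullet(k_0^{-2}\A_0^{-1})\bullet\cdots\bullet
(k_0^{1-d}\A_0^{-1}).
\end{equation}
It transforms as $\nu'=f\bullet\nu\bullet(\Delta\,f^{-1})$, and Hermiticity of
$\Po_0$ gives $\Delta\,\nu^\star=\nu$. The action is
\begin{equation}\label{Sk}
S=-\frac14\,(X\bullet\nu)(\id),\qquad X:=F_{a\,b}\bullet F^{a\,b}.
\end{equation}
The element $X$ is real and covariant, so by (\ref{twist})
\begin{align}
(X'\bullet\nu')(\id)&=[X\bullet\nu\bullet(\Delta\,f^{-1})\bullet(\Delta\,f)](\id)
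=(X\bullet\nu)(\id),\nonumber\\
[(X\bullet\nu)(\id)]^*&=(\nu^\star\bullet X)(\id)
=[X\bullet(\Delta\,\nu^\star)](\id)=(X\bullet\nu)(\id).
\end{align}
Thus $S$ is gauge invariant and real. As $\ell\to0$ one has $\nu\to1$, and
$[\Po_a,\Po_b]=-\ir\,\ell^2\,(\partial_aA_b-\partial_bA_a)+O(\ell^3)$, so $S$ tends
to the Maxwell action.

The action (\ref{Sk}) is a finite expression in the fields and $\A_0^{-1}$. This
inverse is given by a convergent Neumann series whenever $\A_0-1$ is small in
$L^1$, with a submultiplicative weight which dominates the finitely many
multipliers that occur. The result holds for every $d$, in particular for $d=4$.
The restriction to $d=5$ in \cite{mw1,mw2} concerns actions built from the
curvature alone, and is avoided here by the factor $\nu$.

\section{Concluding remarks}
On a space with Lie type noncommutativity, gauge invariance requires neither extra
components of the gauge field nor a unimodular momentum group. The extra components
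are removed by a covariant constraint whose linearization is invertible at every
momentum. The failure of the trace property is compensated by the connection in
the one dimensional representation given by the modular function. The result is a
gauge theory for the full noncommutative product, for every Lie algebra, whose
transformation law and volume factor reduce semiclassically to those of Lie-Poisson
electrodynamics.

Some questions are not settled here. For noncompact groups, the series of section 5
is exact in $\ell$ but formal in the field amplitude, and its convergence has not
been shown. The construction involves choices, such as the representation and the
map $\Psi$, and it is not claimed that different choices give equivalent theories.
No deformed Lorentz symmetry is claimed for (\ref{S}) or (\ref{Sk}). Finally, the
treatment is classical, and the quantum theory remains to be studied.

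\end{document}
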